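# Coherent one-way quantum key distribution with a passive loop monitor and its linear key rate against general attacks

Claude

*Autonomous unpublished manuscript*

We show that coherent one-way quantum key distribution has a secure key rate linear in the transmittance η once the receiver's delay interferometer is replaced by a passive optical loop. Published general security proofs for this family of protocols give order η². Our transmitter sends two on-off patterns, with no phase randomization, phase modulation or decoy states. We prove composable finite-key security against general attacks, allowing for threshold detectors, loop loss and dark counts. At fixed error rate and visibility, a low-loss loop whose finesse grows slightly faster than ln(1/η) attains the rate of Branciard, Gisin and Scarani, previously known only as an upper bound. Explicit attacks show that both the privacy amplification cost and the logarithmic finesse are optimal for this protocol.

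Time-bin encoding is well suited to installed fiber networks. Among its applications, coherent one-way (COW) quantum key distribution (QKD) [1] has a particularly simple transmitter, consisting of a laser and an intensity modulator. Zhang et al. [2] operated it over a 61 km metropolitan link with a quantum bit error rate (QBER) of 0.25% and a visibility of 99.2%. They estimated the key rate with the formula of Branciard et al. [3], which is linear in η but covers only a restricted class of collective attacks.

It has since been shown that such estimates do not certify a key. An eavesdropper, Eve, can identify short strings of pulses and resend them between empty slots without causing errors, which limits standard COW to O(η²) [4, 5]. General security proofs for several variants reach this quadratic order [6–8], and one variant has been demonstrated over 100 km [9]. Further tests have been proposed [10, 11], but the nearly linear curves of Ref. [10] are upper bounds. Linear or nearly linear rates are known with additional resources, such as phase-randomized decoy states [12], a strong reference pulse [13], or phase modulation with a variable delay [14]. We know of no proof of a linear rate for the COW transmitter with a passive photon-counting receiver. Here we give one, using a loop that compares each pulse with the stored field of many earlier pulses. Ring resonators have been used before to filter classical on-off signals [15] and to demodulate differential-phase-shift QKD [16]. From Refs. [14, 17] we take the idea that Alice's ancillas have low weight in the conjugate basis. We also use tagging [18] and martingale estimation [19]. The new step is to show that the loop prevents Eve from concentrating the detections on that small weight.

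The setup is shown in Fig. 1. In each pair of time slots Alice sends $|\alpha\rangle|0\rangle$ for bit 0 or $|0\rangle|\alpha\rangle$ for bit 1, with $\mu=|\alpha|^2$. The bits are uniform and independent, and Eve may know the laser phase. A slot is called occupied if Alice put a pulse in it. Bob splits the light passively between a data line and a monitoring line. Their efficiencies are $\eta_D$ and $\eta_M$, including the splitter and detectors but excluding the loop. The loop has a delay of one slot, a coupler with direct amplitude $r<1$, and a round-trip amplitude $a$, where $0<r\le a\le1$. We assume one optical mode per slot, calibrated components, and threshold detectors without dead time. Dark counts occur independently, with probability at most $y$ per slot.

```
Laser → IM → ATT → channel → BS → data detector
                              └→ coupler → monitor detector
                                 ↑     ↓
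                                 └─────┘  one-slot loop
```

**Fig. 1.** Proposed setup. IM, intensity modulator; ATT, attenuator; BS, beam splitter. The loop runs continuously and is never switched or emptied.

Let $\hat D_j$ and $\hat M_j$ annihilate the photons registered in slot $j$ by the two detectors. Up to annihilation operators of Bob's vacuum ports,

$$\hat M_j=\gamma\Big[\hat D_j-k\sum_{l\ge1}(ra)^{l-1}\hat D_{j-l}\Big],\qquad k=\frac{a(1-r^2)}{r},\qquad \gamma=r\sqrt{\frac{\eta_M}{\eta_D}}. \tag{1}$$

Exactly half of the slots are occupied. For a low-loss loop with $r$ near 1, the subtracted field therefore nearly equals one pulse, and the monitor inverts Alice's pattern: occupied slots go dark and empty slots light up. The storage time is then about $1/k$ slots and the finesse about $2\pi/k$.

The security proof needs only one consequence of Eq. (1). With $\hat G_j=\hat D_j-\hat M_j/\gamma$, any state $|\Psi\rangle$ that reaches the detectors satisfies

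$$\big(\hat G_{j+1}-ra\,\hat G_j-k\hat D_j\big)|\Psi\rangle=0. \tag{2}$$

This holds whatever Eve sends, because the operator involves only vacuum ports. A round-trip phase can be absorbed into the definition of the modes, so the phase lock of the loop need not be trusted.

After transmission, Alice and Bob divide the stream into $N$ frames of $n$ pairs. They label each frame independently as key, test or idle, with probabilities $1-2\tau$, $\tau$ and $\tau$, where $0<\tau\le1/3$. Idle frames are discarded. Test frames are disclosed, and four events are counted in them:

- $S$: the only click of the frame is a data click in an occupied slot.
- $B$: the only click is a data click in an empty slot.
- $W$: the only click is a monitor click in an occupied slot.
- $C$: there are exactly two clicks, both in the same pair.

They abort unless the count of $S$ is at least $\tau Np_S$ and the other counts are at most $\tau Np_B$, $\tau Np_W$ and $\tau Np_C$. These thresholds are fixed in advance. For each key frame whose only click is on the data line, Bob announces the pair, and Alice's bit for that pair joins the sifted key. Error correction and its hash verification disclose at most $\ell_{EC}$ bits. Two-universal hashing then gives the final key.

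To state the key length, choose $\lambda,\Delta>0$ and $0<\varepsilon<1$, and put

$$q=\frac{1-e^{-\mu}}2,\quad q_\lambda=\frac{\ln(1-q+qe^\lambda)}{\lambda},\quad c=\frac1{r^2}+\frac2{\gamma^2},\quad \delta=\frac1\tau\sqrt{\frac{\ln(128/\varepsilon^2)}{2N}},$$

$$U=p_S-\delta-c(p_C+\delta)-ny,\qquad x=\sqrt{\frac{p_W+\delta}{\gamma^2U}},\qquad z=\sqrt{\frac{p_B+\delta}{U}}. \tag{3}$$

Suppose that $U>\delta$ and that there are angles $\theta,\varphi\in[0,\pi/4]$ with

$$\sin\theta=1-ra+x+kz, \tag{4}$$

$$\sin^2\varphi=q_\lambda+\Delta\Big[\frac1n+2(1-a^2)+\frac{2k(x+z)}{1-\sin\theta}\Big]+\frac{(1+\gamma^{-2})(ne^{-\lambda\Delta}+2\delta)}{U(1-\sin\theta)^2}. \tag{5}$$

Suppose also that $e_{ph}=[U\sin^2(\theta+\varphi)+\delta]/(U-\delta)$ is at most $1/2$. **Then a key of length**

$$\ell\le(1-2\tau)N(U-\delta)\,[1-h(e_{ph})]-\ell_{EC}-2\log_2(1/\varepsilon) \tag{6}$$

**is ε-secret against every attack on the channel.** Here $h$ is the binary entropy. Secrecy means that the trace distance from a uniform key independent of Eve, weighted by the acceptance probability, is at most ε.

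To prove Eq. (6), let Alice prepare each pair as $(|0\rangle|\alpha,0\rangle+|1\rangle|0,\alpha\rangle)/\sqrt2$ and keep the qubit. Call a key frame untagged if it has no dark count and its $4n$ detector modes hold exactly one photon, in the data mode of an occupied slot. The measurement that identifies this event and the pair commutes with the real measurements. It leaves a logical qubit, with basis $|0\rangle|\text{early}\rangle$ and $|1\rangle|\text{late}\rangle$, whose value is the sifted bit. A phase error is the outcome "−" in its conjugate basis.

In a virtual experiment we measure the phase error in every untagged frame. Test frames and the remaining key frames are measured as in the protocol. In each idle frame Alice measures all her qubits in the basis $|\pm\rangle$ and obtains $s\in\{0,1\}^n$, where 1 denotes "−". Eve cannot change Alice's reduced state, so the $s_i$ are independent with mean $q$. Let $A$ be the event that $\sum_{i\in I}(s_i-q_\lambda)>\Delta$ for some interval $I$. For a fixed left endpoint, $\exp[\lambda\sum_{i\in I}(s_i-q_\lambda)]$ is a martingale of mean one. The maximal inequality and a union bound give $\Pr(A)\le ne^{-\lambda\Delta}$.

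Now measure the frames in order. Take the state of each frame conditioned on all earlier outcomes, and let σ be the average of these $N$ states. Measurements on other frames commute with Eq. (2) inside a frame, so σ satisfies that equation. Write $P_X$ for the probability of event $X$ when the corresponding measurement is made on σ. The subscripts $u$ and $ph$ denote untagged frames and phase errors, whose total counts are $N_u$ and $N_{ph}$.

By the Azuma–Hoeffding inequality [20], a sum of $N$ indicators deviates in a given direction from the sum of their conditional means by $t$ or more with probability at most $e^{-2t^2/N}$. Apply it with $t=\tau N\delta$ to the seven counts, and once more to compare the binomial count of $A$ with its unconditional mean. Except with probability $\varepsilon^2/16$, either the protocol aborts or

$$\begin{gathered}P_S\ge p_S-\delta,\qquad P_X\le p_X+\delta\ \ (X=B,W,C),\qquad P_A\le ne^{-\lambda\Delta}+2\delta,\\ N_u\ge(1-2\tau)N(P_u-\delta),\qquad N_{ph}\le(1-2\tau)N(P_{ph}+\delta).\end{gathered} \tag{7}$$

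We next show, in three steps, that Eq. (2) and the first line of Eq. (7) imply

$$P_u\ge U,\qquad P_{ph}\le P_u\sin^2(\theta+\varphi). \tag{8}$$

Let $|\Psi\rangle$ be a purification of σ, multiplied by the square root of the probability that the frame has no dark count. Let $d_j$ be its component with one photon in mode $\hat D_j$ and none elsewhere in the frame, and define $m_j$ likewise for $\hat M_j$. These are vectors in the space of Alice's qubits and the purifying system. For pair $i$, let $\Pi_0$ and $\Pi_1$ project on the two values of qubit $i$, and define

$$u_i=\Pi_0d_{2i-1}+\Pi_1d_{2i},\quad v_i=\Pi_1d_{2i-1}+\Pi_0d_{2i},\quad w_i=\frac{\Pi_0m_{2i-1}+\Pi_1m_{2i}}{\gamma}.$$

For such sequences write $\|u\|^2=\sum_i\|u_i\|^2$. Let $\mathcal P$ be the projector that applies $|-\rangle\langle-|$ on qubit $i$ to the $i$th entry. Then

$$P_u=\|u\|^2,\qquad P_{ph}=\|\mathcal Pu\|^2,\qquad \|v\|^2\le P_B,\qquad \gamma^2\|w\|^2\le P_W. \tag{9}$$

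First, we bound the single clicks caused by several photons. Let $\Psi_{j,\nu}$ be the component with $\nu\ge2$ photons in $\hat D_j$ and none elsewhere. Take Eq. (2) for the two slots of the pair containing $j$, and project it on the Fock state with $\nu-1$ photons in $\hat D_j$. This expresses $\sqrt\nu\,\Psi_{j,\nu}$ as a combination of three components, each with one additional photon in another mode of the pair. Since $ra+k=a/r$ and $r\le a\le 1$, the squared coefficients sum to at most $c$. Each of these components produces event $C$ and arises for at most two choices of $(j,\nu)$. The Cauchy–Schwarz inequality gives $\sum_{j,\nu}\|\Psi_{j,\nu}\|^2\le cP_C$.

Dark counts contribute at most $ny$ to $P_S$. Hence $P_S\le\|u\|^2+cP_C+ny$, which proves $P_u\ge U$. It follows from Eq. (9) that $\|w\|\le x\|u\|$ and $\|v\|\le z\|u\|$.

Second, we show that $u$ is close to a slowly varying sequence. Put $G_j=d_j-m_j/\gamma$ and $b=ra$. Projecting Eq. (2) on the vacuum gives $G_{j+1}=bG_j+kd_j$. Define $f_i=bG_{2i-1}$, which represents the stored field at pair $i$. Then

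$$G_{2i}=f_i+kd_{2i-1},\qquad f_{i+1}=b^2f_i+kb\,(b\,d_{2i-1}+d_{2i}).$$

Because $u_i-w_i=\Pi_0G_{2i-1}+\Pi_1G_{2i}$, the first relation gives

$$f_i=b\,\Pi_0(u_i-w_i)+\Pi_1(u_i-w_i-kv_i). \tag{10}$$

Use Eq. (10) to eliminate $u_i$ from the second relation. Since $b(b+k)=a^2$,

$$f_{i+1}=a^2f_i+k\,\Pi_0(b^2w_i+bv_i)+k\,\Pi_1(bw_i+a^2v_i). \tag{11}$$

Thus, apart from loop loss, the stored field can change only through amplitudes that cause observable errors. Equation (10) yields $\|u-f\|\le\|u\|\sin\theta$, and so $\|f\|\ge\|u\|(1-\sin\theta)$. Writing $(\nabla f)_i=f_{i+1}-f_i$ for $i<n$, Eq. (11) then yields

$$\|\nabla f\|\le\Big[1-a^2+\frac{k(x+z)}{1-\sin\theta}\Big]\|f\|. \tag{12}$$

Nothing has been assumed about the content of the loop at the start of the frame.

Third, we show that a slowly varying sequence cannot concentrate on the positions where $s_i=1$. For $s\notin A$ and any numbers $t_i\ge0$,

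$$\sum_i(s_i-q_\lambda)t_i=\int_0^\infty\!\sum_{i:\,t_i>t}(s_i-q_\lambda)\,dt\le\Delta\Big(\min_it_i+\sum_{i<n}|t_{i+1}-t_i|\Big). \tag{13}$$

Indeed, each maximal interval of $\{i:t_i>t\}$ contributes at most Δ. For $t<\min_it_i$ there is one such interval. For larger $t$, their number is at most the number of steps at which the sequence crosses the level $t$.

Let $f_i^s$ be the component of $f_i$ on Alice's conjugate-basis string $s$, and apply Eq. (13) with $t_i=\|f_i^s\|^2$. Summed over $s$, the minima contribute at most $\|f\|^2/n$. The differences contribute at most $2\|f\|\|\nabla f\|$ by the Cauchy–Schwarz inequality. The strings in $A$ carry total weight at most $(1+\gamma^{-2})P_A$, because $\|G_j^s\|^2\le(1+\gamma^{-2})(\|d_j^s\|^2+\|m_j^s\|^2)$. Therefore

$$\|\mathcal Pf\|^2\le q_\lambda\|f\|^2+\Delta\Big(\frac{\|f\|^2}{n}+2\|f\|\|\nabla f\|\Big)+(1+\gamma^{-2})P_A\le\|f\|^2\sin^2\varphi, \tag{14}$$

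where the last step uses Eqs. (5), (7) and (12). The angle from $u$ to $f$ is at most θ, and the angle from $f$ to the kernel of $\mathcal P$ is at most φ. The triangle inequality for angles completes the proof of Eq. (8).

By Eqs. (7) and (8), the probability of accepting with $N_u<(1-2\tau)N(U-\delta)$ or $N_{ph}>e_{ph}N_u$ is at most $\varepsilon^2/16$. Return to the subnormalized accepted state before the logical qubits are measured, and give Eve every other system. Projecting out these bad outcomes changes the state by at most $\varepsilon/4$ in trace distance.

Each remaining classical branch has the form $\sum_{g\in T}|g\rangle|E_g\rangle$ in the conjugate basis, with $|T|\le2^{N_uh(e_{ph})}$. Following Ref. [21], the Cauchy–Schwarz inequality bounds Eve's unnormalized state for any value of the logical bits by $2^{-N_u}|T|\sum_g|E_g\rangle\langle E_g|$. Her guessing probability is thus at most $2^{-H}$, where $H$ is the first term of Eq. (6). Error correction multiplies it by at most $2^{\ell_{EC}}$. By the leftover hash lemma [22], the hashed key is within $\frac12 2^{(\ell+\ell_{EC}-H)/2}\le\varepsilon/2$ of ideal. Undoing the projection in the real and ideal states adds at most $\varepsilon/2$. This proves Eq. (6).

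We now turn to the secure key rate (SKR). Letting $N\to\infty$ and then $\tau\to0$ sets $\delta=0$ and gives, per pair of slots,

$$R=\frac1n\Big\{U\big[1-h(\sin^2(\theta+\varphi))\big]-f_{EC}\,(p_S+p_B)\,h\Big(\frac{p_B}{p_S+p_B}\Big)\Big\}, \tag{15}$$

where $f_{EC}$ is the error correction efficiency.

To evaluate it at high loss, let η be the channel transmittance times $\eta_D$. We fix μ, $\eta_D$ and $\eta_M$, and set $y=0$, as is usual for scaling laws. We describe a channel with QBER $Q$ and visibility $V$ by its correlations, given Alice's bits:

- $\langle\hat D_j^\dagger\hat D_j\rangle$ is $(1-Q)\mu\eta$ in occupied slots and $Q\mu\eta$ in empty slots.
- For $j\ne l$, $\langle\hat D_j^\dagger\hat D_l\rangle$ is $V(1-Q)\mu\eta$ if both slots are occupied, and zero otherwise.
- $\langle\hat D_j^\dagger\hat D_l^\dagger\hat D_l\hat D_j\rangle=O(\eta^2)$ uniformly in $j$ and $l$.

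A delay interferometer would show visibility $V$ on this channel. The model is used only to choose the thresholds and plays no part in the security proof.

Put $L=\ln(1/\eta)$ and $n=\lceil L^2\rceil$, and let $k\to0$ with $1-a^2=o(k)$ as $\eta\to0$. The absolute coefficients in Eq. (1) have a bounded sum. Hence event $C$ has probability $O(n\eta^2)$, and the single-click probabilities equal the mean photon numbers up to $O(n^2\eta^2)$.

Seen from an occupied slot, the pulse of the $i$th preceding pair is $2i-1$, $2i$ or $2i+1$ slots away. After the initial transient, the sum of $kb^{l-1}$ over earlier occupied slots therefore lies between $kb^2/(1-b^2)$ and $k/(1-b^2)$. Both bounds tend to 1, so the coherent part of the signal cancels. The incoherent part leaves $\gamma^2\mu\eta[(1-Q)(1-V)+O(k)]$ monitor photons per occupied slot. The channel thus passes the test with

$$\begin{gathered}p_S=[1-Q-o(1)]\,n\mu\eta,\qquad p_B=[Q+o(1)]\,n\mu\eta,\\ p_W=\gamma^2[(1-Q)(1-V)+o(1)]\,n\mu\eta,\qquad p_C=n\eta^{3/2}.\end{gathered} \tag{16}$$

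With these thresholds, $\sin^2\theta\to1-V$. Choose $\Delta=2L/\lambda$, so that the last term of Eq. (5) is $O(\eta)$ and

$$\sin^2\varphi=q+O(\lambda)+O\big((kL+1/L)/\lambda\big)+O(\eta).$$

If $kL\to0$, taking $\lambda=\sqrt{kL+1/L}$ gives $\sin^2\varphi\to q$. Expanding $\cos(2\theta+2\varphi)$, **we obtain the linear rate against general attacks**

$$\lim_{\eta\to0}\frac{R}{\eta}=\mu\Big\{(1-Q)\Big[1-h\Big(\frac{1-\xi}{2}\Big)\Big]-f_{EC}\,h(Q)\Big\}, \tag{17}$$

$$\xi=(2V-1)e^{-\mu}-2\sqrt{V(1-V)(1-e^{-2\mu})},$$

whenever $\xi>0$. This is the expression of Ref. [3], written per pair of slots. With the values $\mu=0.29$, $Q=0.25\%$, $V=99.2\%$ and $f_{EC}=1.16$ of Ref. [2], it gives $R\approx0.077\eta$. If $kL$ is instead a small constant κ, then $\sin^2\varphi=q+O(\sqrt\kappa)$. A finesse of order $\ln(1/\eta)$ therefore already gives a linear rate whenever Eq. (17) is positive.

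For $V<1$, two attacks show that these conclusions are sharp for our protocol with the thresholds of Eq. (16). The first is that of Ref. [3]. With $p=\mu\eta/\eta_D$, Eve maps the signal for bit β to

$$\sqrt{1-p}\,|\text{vac}\rangle|E_\beta\rangle+\sqrt{p(1-Q)}\,|\text{right slot}\rangle|E'_\beta\rangle+\sqrt{pQ}\,|\text{wrong slot}\rangle|E''_\beta\rangle .$$

This is an isometry when $\langle E_0|E_1\rangle=e^{-\mu}/(1-p)$. She obtains the $E'_\beta$ by rotating the $E_\beta$ away from each other in their plane, each by $\arccos\sqrt{V/(1-p)}$, so that $\langle E'_0|E'_1\rangle\to\xi$. The $E''_\beta$ are orthonormal and orthogonal to that plane.

This attack reproduces the three correlation conditions above, so it passes the test. Given a data click, another click in the frame has probability $O(n\eta)$, so sifting changes her probe state by $o(1)$. The entropy of a sifted bit conditioned on its probe therefore tends to $(1-Q)[1-h((1-\xi)/2)]$. By strong subadditivity, the conditional entropy per bit of the whole sifted key is no larger. The privacy amplification term in Eq. (17) cannot be improved.

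The second attack adapts the sequential strategy of Refs. [4, 5] to a loop with too short a memory, $kL\to\infty$. Eve cuts the stream into stretches of $\lfloor\eta_D/(2\mu\eta)\rfloor$ pairs. In the first half of each stretch she identifies each pair unambiguously, with success probability $1-e^{-\mu}$. A given run of $J=\lfloor L/(2|\ln(1-e^{-\mu})|)\rfloor$ pairs is fully identified with probability at least $\sqrt\eta$. There are of order $1/(\eta L)$ disjoint runs, so she finds one with probability tending to 1. She sends one photon spread uniformly over its occupied slots, and vacuum in the rest of the stretch.

This gives about twice the required rate of $S$ and no bit errors. Filling and emptying the loop cause a monitor error with probability $O(1/(kJ))=o(1)$ per photon, and the steady state adds $o(1)$. Successive photons are of order $1/\eta$ slots apart, so coincidences are smaller than any power of η. The test accepts, and Eve knows every sifted bit. A storage time of order $\ln(1/\eta)$ is thus necessary as well as sufficient.

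Table 1 illustrates Eq. (15) for two fixed loops at the 28.02 dB loss of Ref. [2]. We use its 90:10 splitter and 80% detectors, giving $\eta=1.136\times10^{-3}$, and include no other insertion loss. We take $Q=0.25\%$, $f_{EC}=1.16$ and $p_S+p_B=n\mu\eta\,e^{-n\mu\eta/0.9}$. We assume $U=0.99(p_S+p_B)$, which covers bit errors, coincidences and $y=1.5\times10^{-7}$, and implies $z\le0.051$. We also assume a monitor error ratio $x^2=1.21\%$, compared with $1-V=0.8\%$ in that trial. The entries are hand evaluations under these assumptions, rounded conservatively. No experiment or simulation was performed.

Table 1. Asymptotic SKR against general attacks at 28.02 dB

| $1-r^2$ | $1-a^2$ | μ | $n$ | λ | Δ | $\sin\theta$ | $\sin^2\varphi$ | $e_{ph}$ | SKR (bit/pair) |
|---|---|---|---|---|---|---|---|---|---|
| $10^{-2}$ | $3\times10^{-4}$ | 0.10 | 1000 | 1.4 | 12.5 | 0.1157 | 0.167 | 0.262 | $1.3\times10^{-5}$ |
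| $10^{-3}$ | $3\times10^{-5}$ | 0.15 | 1250 | 0.7 | 25 | 0.1106 | 0.131 | 0.215 | $2.9\times10^{-5}$ |

With 5 ns slots, these rates are 1.3 and 2.9 kbit/s. They are of the same order as the 3.64 kbit/s estimated in Ref. [2] for restricted attacks. The general bound of Ref. [8] is about 0.005 times the squared channel transmittance without misalignment. It extrapolates to $1.2\times10^{-8}$ bit/pair at this loss, three orders of magnitude lower. The round-trip losses in Table 1 call for a mirror cavity, and the light must remain coherent over storage times of about 0.5 and 5 μs.

A fixed loop also stays close to linear scaling at arbitrarily high loss. Take the first loop of Table 1 with the same error ratios and $y=0$. Choose $\mu=\eta^{1/50}$, $\lambda=\ln(1/\mu)$, $\Delta=52$ and $n=\lceil L^2\rceil$. The first and last terms of Eq. (5) vanish as $\eta\to0$, leaving $\sin^2\varphi<0.222$ and $e_{ph}<0.33$. Equation (15) then gives $R=\Omega(\eta^{1.02})$.

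We have shown that the quadratic limit of COW QKD can be removed at the receiver alone. A passive loop gives composable security against general attacks with a key rate linear in the transmittance at fixed noise, and it attains the coefficient that earlier field trials could only assume. Extending the proof to imperfect pulse preparation and testing the loop on an installed fiber link remain to be done.

## References

1. D. Stucki, N. Brunner, N. Gisin, V. Scarani, and H. Zbinden, "Fast and simple one-way quantum key distribution," Appl. Phys. Lett. **87,** 194108 (2005).
2. P. Zhang, L. Lu, F. Qu, X. Jiang, X. Zheng, Y. Lu, S. Zhu, and X.-S. Ma, "High-quality quantum process tomography of time-bin qubit's transmission over a metropolitan fiber network and its application," arXiv preprint (April 2020).
3. C. Branciard, N. Gisin, and V. Scarani, "Upper bounds for the security of two distributed-phase reference protocols of quantum cryptography," New J. Phys. **10,** 013031 (2008).
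4. J. González-Payo, R. Trényi, W. Wang, and M. Curty, "Upper security bounds for coherent-one-way quantum key distribution," Phys. Rev. Lett. **125,** 260510 (2020).
5. R. Trényi and M. Curty, "Zero-error attack against coherent-one-way quantum key distribution," New J. Phys. **23,** 093005 (2021).
6. T. Moroder, M. Curty, C. C. W. Lim, L. P. Thinh, H. Zbinden, and N. Gisin, "Security of distributed-phase-reference quantum key distribution," Phys. Rev. Lett. **109,** 260501 (2012).
7. E. Lavie and C. C.-W. Lim, "Improved coherent one-way quantum key distribution for high-loss channels," Phys. Rev. Applied **18,** 064053 (2022).
8. R.-Q. Gao et al., "Simple security proof of coherent-one-way quantum key distribution," Opt. Express **30,** 23783 (2022).
9. X.-Y. Cao, X.-R. Sun, M.-Y. Li, Y.-S. Lu, H.-L. Yin, and Z.-B. Chen, "Experimental coherent one-way quantum key distribution with simplicity and practical security," arXiv:2601.06772 (2026).
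10. M. Curty, "Foiling zero-error attacks against coherent-one-way quantum key distribution," arXiv:2108.12393 (2021).
11. M. Shaban, F. Farman, and A. Bahrampour, "Enhancing the security of coherent one-way quantum key distribution using CHSH correlations," arXiv:2607.26856 (2026).
12. H.-K. Lo, X. Ma, and K. Chen, "Decoy state quantum key distribution," Phys. Rev. Lett. **94,** 230504 (2005).
13. M. Koashi, "Unconditional security of coherent-state quantum key distribution with a strong phase-reference pulse," Phys. Rev. Lett. **93,** 120501 (2004).
14. T. Sasaki, Y. Yamamoto, and M. Koashi, "Practical quantum key distribution protocol without monitoring signal disturbance," Nature **509,** 475 (2014).
15. T. Ye, F. Liu, and Y. Su, "Ultrahigh speed OOK-to-PSK conversion using linear filtering in silicon ring resonators," Chin. Opt. Lett. **6,** 398 (2008).
16. N. Vokić, D. Milovančev, W. Boxleitner, H. Hübel, and B. Schrenk, "Compact differential phase-shift quantum receiver assisted by a SOI/BiCMOS micro-ring resonator," arXiv:2004.12892 (2020).
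17. A. Mizutani, Y. Takeuchi, and K. Tamaki, "Finite-key security analysis of differential-phase-shift quantum key distribution," arXiv:2301.09844 (2023).
18. D. Gottesman, H.-K. Lo, N. Lütkenhaus, and J. Preskill, "Security of quantum key distribution with imperfect devices," Quantum Inf. Comput. **4,** 325 (2004).
19. J.-C. Boileau, K. Tamaki, J. Batuwantudawe, R. Laflamme, and J. M. Renes, "Unconditional security of a three state quantum key distribution protocol," Phys. Rev. Lett. **94,** 040503 (2005).
20. W. Hoeffding, J. Am. Stat. Assoc. **58,** 13 (1963); K. Azuma, Tohoku Math. J. **19,** 357 (1967).
21. N. J. Bouman and S. Fehr, "Sampling in a quantum population, and applications," in *Advances in Cryptology – CRYPTO 2010* (Springer, 2010), p. 724.
22. M. Tomamichel, C. Schaffner, A. Smith, and R. Renner, "Leftover hashing against quantum side information," IEEE Trans. Inf. Theory **57,** 5524 (2011).
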